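# Sharp bounds and jumps of the first dynamical beat in nuclear resonant scattering from nuclei in Brownian motion

Claude

*Autonomous unpublished manuscript*

PACS No: 76.80.+y, 05.40.Jc, 07.85.Qe

Keywords: Resonant scattering, Synchrotron radiation, Brownian motion, Dynamical beats.

**Abstract:**

A comparison theorem is proved for nuclear forward scattering from moving nuclei, valid to all orders of multiple scattering. For every log-convex relaxation function, and hence for every positive mixture of Lorentzians with a common centre, it fixes to ±15% the thickness needed to produce a dynamical beat by a given time. The two constants in this law, $e$ and $j_{1,1}^2/4$, are optimal. For harmonically bound Brownian nuclei, the first beat moves smoothly with thickness if $k^2\langle x^2\rangle\le e^2/4$. If $k^2\langle x^2\rangle\ge4$, it jumps over an explicit forbidden time interval. Its dependence on the relaxation rate $\alpha$ is never monotonic, and is discontinuous in thin targets.

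**Introduction:**

When a short pulse of synchrotron radiation crosses a thick Mössbauer target, multiple scattering produces minima in the delayed forward intensity. These are the dynamical beats. For a Lorentzian line they are given by the zeros of the Bessel function $J_1$ [1,2]. Their displacement from these zeros carries information about the target. It has recently been proposed, for example, as a signature of nonlinear excitation [3].

Diffusive motion can also displace the beats. Smirnov and Kohn [4,5] developed the general theory. Free diffusion leaves the minima in place, whereas bounded diffusion and jump diffusion in general do not. Shvyd'ko et al. [6,7] treated inhomogeneous broadening and the multiple-scattering expansion in the time domain. Sergueev et al. [8] studied how stretched-exponential relaxation modifies multiple scattering, and measured the stretching exponent of a glass former.

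Razdan [9] applied the theory of [4,5] to the overdamped Brownian oscillator, a standard model for iron in proteins [10]. From numerical curves he drew two conclusions. The beat comes earlier when the target is thicker, and it comes earlier when the relaxation rate $\alpha$ of the oscillator is smaller.

These works obtain beat positions for particular models, numerically or in limiting cases. To our knowledge, they give no bounds that hold for all thicknesses and a general class of motions. The aim of this paper is to derive such bounds with optimal constants. They prove the first conclusion of [9] in a stronger and model-independent form, and show that the second has a limited range. They also lead to a discontinuous jump of the first beat.

**Methodology:**

We use the linear theory of [4,5,9] for a uniform single-line target without polarization mixing. Let $F(t)=F_s(k,t)$ be the self intermediate scattering function, with $F(0)=1$. Let $\Gamma_0$ be the natural width and $\mu_nZ$ the effective resonant thickness. The latter is normalized so that nuclei at rest transmit the intensity fraction $e^{-\mu_nZ}$ at exact resonance. Put

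$$\xi=\frac{\mu_nZ\,\Gamma_0}{4\hbar},\qquad K(t)=\xi F(t).\tag{1}$$

Apart from electronic absorption, the transmission amplitude is $\exp[-\hat K(s)]$. Here the hat denotes the Laplace transform and $s=\Gamma_0/2\hbar-i(\omega-\omega_0)$. The delayed intensity is proportional to $e^{-\Gamma_0t/\hbar}R(t)^2$, where

$$\hat R=1-e^{-\hat K},\qquad R=\sum_{n\ge1}\frac{(-1)^{n-1}}{n!}K^{*n},\tag{2}$$

and $*$ is convolution on $[0,t]$. This is the usual multiple-scattering series [7].

All kernels $K$ below are positive and continuous on $[0,\infty)$, continuously differentiable for $t>0$, and satisfy $tK'(t)\to0$ as $t\to0$. If $K\le M$ on $[0,T]$, then $K^{*n}\le M^nT^{n-1}/(n-1)!$ there. This bound justifies the termwise operations below.

Write $\rho=R/K$, so that $\rho(0)=1$. The time $\tau$ of the **first dynamical beat** is the first zero of $\rho$, with $\tau=\infty$ if there is none. By (2), replacing $K(t)$ by $cK(ct)$ replaces $\rho(t)$ by $\rho(ct)$.

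For $K=be^{-\lambda t}$, equation (2) gives the known result $\rho(t)=B(bt)$, where

$$B(z)=\frac{J_1(2\sqrt z)}{\sqrt z}=\sum_{n\ge0}\frac{(-z)^n}{n!\,(n+1)!}.\tag{3}$$

The first zero of $B$ is $z_1=j_{1,1}^2/4\approx3.6705$.

For a general kernel we define the **running thickness**

$$b(t)=K(t)\exp\!\Big[-\frac{tK'(t)}{K(t)}\Big]=\xi f(t),\qquad f(t)=F(t)\exp\!\Big[-\frac{tF'(t)}{F(t)}\Big].\tag{4}$$

It is the amplitude of the exponential that is tangent to $K$ at time $t$.

Two identities are needed. Since $tK^{*n}=n\,(tK)*K^{*(n-1)}$, equation (2) gives

$$K(t)-R(t)=\frac1t\int_0^t uK(u)R(t-u)\,du.\tag{5}$$

Up to signs, this is the standard identity for compound Poisson densities [11].

Next let $K$ depend on a parameter $\theta$, with $L=\partial_\theta\ln K$ continuous in $(\theta,t)$. Differentiating (2) gives $\partial_\theta R=LK-(LK)*R$, and therefore

$$K\,\partial_\theta\rho=L\,(K-R)-(LK)*R.$$

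Substituting (5), we obtain

$$\partial_\theta\rho(t)=\int_0^t\Big[\frac utL(t)-L(u)\Big]\frac{K(u)K(t-u)}{K(t)}\,\rho(t-u)\,du.\tag{6}$$

This equation yields an analogue of Sturm's comparison theorem for differential equations [12].

**Theorem 1 (comparison).** *Let $K_0$ and $K_1$ be two kernels, and let $T$ be finite with $0<T\le\tau_0$. If $b_1\le b_0$ on $[0,T]$, then $\rho_1\ge\rho_0$ on $[0,T]$. If also $b_1<b_0$ somewhere in $[0,T]$, then $\tau_1>T$.*

*Proof.* Put $L=\ln(K_1/K_0)$ and $K_\theta=K_0e^{\theta L}$ for $0\le\theta\le1$. By (4), $(L/t)'=t^{-2}\ln(b_0/b_1)$. Hence

$$\frac utL(t)-L(u)=u\int_u^t\ln\frac{b_0(v)}{b_1(v)}\,\frac{dv}{v^2}\ge0\qquad(0<u\le t\le T).\tag{7}$$

The left side is at most $2\max|L|$. So (6) has the form $\partial_\theta\rho_\theta=A_\theta\rho_\theta$, where $A_\theta$ is a bounded operator on $C[0,T]$ that is continuous in $\theta$ and has a nonnegative kernel. Iteration gives the uniformly convergent series

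$$\rho_1=\rho_0+\int_0^1A_\theta\rho_0\,d\theta+\int_0^1\!\!\int_0^\theta A_\theta A_{\theta'}\rho_0\,d\theta'\,d\theta+\cdots.\tag{8}$$

Since $\rho_0>0$ on $[0,T)$, every term is nonnegative, and $\rho_1\ge\rho_0$.

If $b_1<b_0$ somewhere, then (7) is strictly positive for $t=T$ and small $u$. The second term of (8) is then positive at $T$, so $\rho_1>0$ on all of $[0,T]$. ∎

**Harmonically bound nuclei in Brownian motion:**

Let $D$ be the diffusion constant and $\alpha$ the ratio of the spring constant to the friction coefficient. The displacement along $k$ during a time $t$ is Gaussian, with variance $2(D/\alpha)(1-e^{-\alpha t})$ [13]. Therefore [9,10]

$$F(t)=\exp[-a(1-e^{-\alpha t})]=\sum_{n\ge0}p_ne^{-n\alpha t},\qquad p_n=\frac{e^{-a}a^n}{n!},\tag{9}$$

where $a=k^2D/\alpha=k^2\langle x^2\rangle$. We introduce the dimensionless time $y=\alpha t$ and thickness $\eta=\xi/\alpha$. Equation (4) becomes

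$$f=e^{-ag(y)},\qquad g(y)=1-(1+y)e^{-y},\qquad 0<g(y)<\min(1,y^2/2)\quad(y>0).\tag{10}$$

We also have

$$y\frac{d}{dy}\ln(yf)=1-ay^2e^{-y}.\tag{11}$$

The maximum of $y^2e^{-y}$ is $4/e^2$. Thus $yf$ is increasing if $a\le e^2/4$. For larger $a$ it rises, falls, and rises again.

We shall need the response at late times with an explicit error. In the next lemma, time is measured in units of $1/\alpha$, so that $K=\eta F$. Define

$$\beta=\eta e^{-a},\qquad M_j=\sum_{n\ge1}\frac{p_n}{n^j},\qquad m_j=\eta M_j.\tag{12}$$

**Lemma 1.** *Suppose that $y>0$ and $\varepsilon=\sqrt{\beta/(y+m_2)}<1$. Put $\delta=m_2\varepsilon^2/(1-\varepsilon)$. Then*

$$\Big|\frac{e^{m_1}}{\beta}R(y)-B\big(\beta(y+m_2)\big)\Big|\le\frac{m_2\,\varepsilon\,e^{\delta}}{(1-\varepsilon)\,y}+\frac{\frac59+5ae^{-a}}{y}\exp\!\Big(a+m_1+\frac{10\beta}9-\frac{9y}{10}\Big).\tag{13}$$

*Proof.* Here $\hat K(s)=\eta\sum_{n\ge0}p_n/(s+n)$. The Laplace transform of $yR(y)$ is $-\hat K'e^{-\hat K}$, which is $O(|s|^{-2})$ as $|\mathrm{Im}\,s|\to\infty$ in a vertical strip. Move the inversion contour to $\mathrm{Re}\,s=-9/10$, and integrate by parts on the loop left around $s=0$. This gives

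$$R(y)=-\frac1{2\pi i}\oint_{|s|=\varepsilon}e^{sy-\hat K}ds-\frac1{2\pi iy}\int_{\mathrm{Re}\,s=-9/10}\hat K'e^{sy-\hat K}ds.\tag{14}$$

On the circle, use $\frac1{s+n}=\frac1n-\frac s{n^2}+\frac{s^2}{n^2(s+n)}$ to write

$$\hat K=\frac\beta s+m_1-m_2s+d(s),\qquad |d(s)|\le\delta.$$

Without $d$, the first term of (14) equals $\beta e^{-m_1}B(\beta(y+m_2))$, by (3). The exponent $s(y+m_2)-\beta/s$ is purely imaginary on the circle. So restoring $d$ changes this term by at most $e^{-m_1}\varepsilon\delta e^\delta$. Since $\varepsilon^2/\beta\le1/y$, this gives the first error in (13).

On the line, the terms of $\hat K$ with $n\ge1$ have positive real part. Hence $|e^{-\hat K}|\le e^{10\beta/9}$. Also

$$\frac1{2\pi}\int|\hat K'|\,|ds|\le\eta\sum_{n\ge0}\frac{p_n}{2|n-9/10|}\le\eta\Big(\frac59+5p_1\Big).$$

With $\eta/\beta=e^a$, this gives the second error. ∎

**Lemma 2.** *The functions $\sqrt a\,M_1$ and $\sqrt a\,M_2$ are nonincreasing for $a\ge4$.*

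*Proof.* From $a\,dp_n/da=(n-a)p_n$, the derivative of $\sqrt a\,M_j$ has the sign of $M_{j-1}-(a-\frac12)M_j$. Using $ap_n=(n+1)p_{n+1}$, we find

$$\big(a-\tfrac12\big)M_1-M_0=\sum_{n\ge2}p_n\Big(\frac1{n-1}-\frac1{2n}\Big)-\frac32p_1\ge\frac34p_2-\frac32p_1=\frac38(a-4)p_1\ge0.$$

This settles $j=1$. The Cauchy–Schwarz inequality then gives $M_1/M_2\le M_0/M_1\le a-\frac12$, which settles $j=2$. ∎

**Results:**

We first treat any motion for which $\ln F$ is convex, as it is for (9). The number $\ln f(t)$ is the intercept of the tangent to $\ln F$ at $t$. So $f$ is nonincreasing, with $f(0)=1$. Define

$$W(t)=\max_{0\le u\le t}uf(u).\tag{15}$$

This quantity depends only on the thin-target response $F$.

**Theorem 2 (position of the first beat).** *Let $\ln F$ be convex and let $\xi>0$.*

*(a) If $\xi W(t)<e$, there is no beat in $[0,t]$. If $\xi W(t)\ge z_1$, there is one. In particular, whenever $\tau$ is finite,*

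$$\boxed{\,e\le\xi\,W(\tau)\le j_{1,1}^2/4\,}\tag{16}$$

*Neither constant can be improved, even among positive mixtures of decaying exponentials.*

*(b) $\tau\ge z_1/\xi$, with equality exactly when $F$ is a single exponential on $[0,z_1/\xi]$.*

*(c) The product $\xi\tau$ is a nonincreasing function of $\xi$. In particular $\tau$, where finite, strictly decreases with thickness.*

*Proof.* (a) Let $0<u<\tau$. Apply Theorem 1 on $[0,u]$ with $K_0=K$ and the constant kernel $K_1\equiv b(u)$. This is allowed because $b$ is nonincreasing. It gives

$$B\big(b(u)v\big)\ge\rho(v)>0\qquad(0\le v\le u),$$

so $ub(u)<z_1$. Thus $\tau>t$ implies $\xi W(t)<z_1$, which is the second assertion.

For the first assertion we compare with a kernel that has no beats, as in Kneser's non-oscillation test [12]. Take

$$K_0(u)=\frac{1-e^{-\Lambda u}}u.$$

Then $\hat K_0=\ln(1+\Lambda/s)$, and (2) gives $R_0(u)=\Lambda e^{-\Lambda u}>0$. The running thickness of this kernel satisfies

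$$ub_0(u)=h(\Lambda u),\qquad h(v)=(1-e^{-v})\exp\!\Big(1-\frac v{e^v-1}\Big).\tag{17}$$

Here $0<h<e$ for $v>0$. Moreover $h(v)\to e$ as $v\to\infty$, and $h(v)/v\to1$ as $v\to0$.

Suppose $\xi W(t)<e$. Choose $v_0>0$ such that $h(v)\ge\xi W(t)$ for $v\ge v_0$. Let $c>0$ be the infimum of $h(v)/v$ on $(0,v_0]$, and take $\Lambda=\xi/c$. For $0<u\le t$ there are two cases:

- If $\Lambda u\ge v_0$, then $ub(u)\le\xi W(t)\le h(\Lambda u)$.
- If $\Lambda u\le v_0$, then $ub(u)\le\xi u=c\Lambda u\le h(\Lambda u)$.

So $b\le b_0$ on $[0,t]$, and Theorem 1 gives $\rho\ge\rho_0>0$ there. Equation (16) follows from the two assertions and the continuity of $W$.

The constant $z_1$ is attained for $F\equiv1$. For the constant $e$, take

$$F(t)=\frac{1-e^{-t}}t=\int_0^1e^{-\lambda t}d\lambda$$

and any $\xi>1$. Then $\hat R=1-[s/(s+1)]^\xi$, so

$$\int_0^\infty tR(t)e^{-st}dt=\frac{\xi s^{\xi-1}}{(s+1)^{\xi+1}}\to0\qquad(s\downarrow0).$$

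This is impossible for a positive $R$, so $\tau$ is finite. By (17), $\xi W(\tau)<\xi e$. Letting $\xi\downarrow1$ shows that $e$ cannot be increased.

(b) Apply Theorem 1 with $K_0\equiv\xi$, $K_1=K$ and $T=z_1/\xi$. It gives $\tau>T$ unless $f\equiv1$ on $[0,T]$. In that case $F$ is exponential on $[0,T]$, and (3) gives $\tau=T$.

(c) The rescaled kernel $F(t/\xi)$ has its first beat at $\xi\tau$. Its running thickness $f(t/\xi)$ is nondecreasing in $\xi$. The claim follows from Theorem 1. ∎

Thus the least thickness that produces a beat by time $t$ is $\xi=(3.195\pm0.477)/W(t)$, for every such motion. This 15% accuracy refers to the thickness. The beat time itself can be far more sensitive, because $W$ may be constant over a long interval. By (11), such an interval exists for the Brownian oscillator when $a>e^2/4$.

For the oscillator, $e^{-a}<f<1$, so Theorem 2 gives

$$\frac{z_1}\xi<\tau\le\frac{z_1e^a}\xi.\tag{18}$$

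Also $f\ge e^{-1/2}$ for $y\le a^{-1/2}$, by (10). Taking $t=z_1\sqrt e/\xi$ in Theorem 2(a), we get

$$\eta\ge z_1\sqrt{ea}\quad\Longrightarrow\quad\tau\le\frac{z_1\sqrt e}{\xi}\le\frac1{\alpha\sqrt a}.\tag{19}$$

**Theorem 3 (dependence on thickness).** *Consider the Brownian oscillator with $a$ and $\alpha$ fixed.*

*(a) If $a\le e^2/4$, the first beat is always a simple zero, and $\tau$ is an analytic function of the thickness.*

*(b) If $a\ge4$, then at no thickness does the first beat lie in the interval*

$$y_-\le\alpha t\le y_+,\qquad y_-=\frac{5a}2,\qquad y_+=\frac{20\,e^{a-4}}{\sqrt a}.\tag{20}$$

*There is a critical thickness $\xi_c$ such that $\alpha\tau<y_-$ for $\xi\ge\xi_c$ and $\alpha\tau>y_+$ for $\xi<\xi_c$. It satisfies $e\le\xi_cW(y_-/\alpha)\le z_1$. At $\xi=\xi_c$, the amplitude touches zero at $\tau$ without changing sign.*

*Proof.* We use units with $\alpha=1$, so that $\xi=\eta$.

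(a) Apply (6) at $\theta=0$ to the family $K_\theta(y)=e^\theta K(e^\theta y)$. By scaling, the left side is $y\rho'(y)$. Here $L=1-aye^{-y}$, and

$$\Big(\frac Ly\Big)'=-\frac{1-ay^2e^{-y}}{y^2}.$$

For $a\le e^2/4$ this is negative except at one point at most. So the bracket in (6) is negative for $0<u<y$. Since $\rho>0$ before $\tau$, we get $\rho'(\tau)<0$. The function $R$ is analytic in $(y,\eta)$, and $\tau$ is finite by (18). The implicit function theorem completes the proof.

(b) Note that $10\le y_-\le y_+$ for $a\ge4$. If $\eta\ge z_1\sqrt{ea}$, then $\tau<y_-$ by (19). It therefore suffices to show that $R>0$ on $[y_-,y_+]$ when $\eta\le z_1\sqrt{ea}$.

In this case $\beta\le2z_1e^{-7/2}<0.222$, and $\beta y\le20z_1e^{-7/2}<2.22$. We use Lemma 2 together with

$$\sum_{n\ge1}\frac{4^n}{n!\,n}<17.67,\qquad\sum_{n\ge1}\frac{4^n}{n!\,n^2}<8.46.$$

Multiplying these sums by $0.222$ bounds $m_1$ and $m_2$. We obtain

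$$m_1<3.93,\quad m_2<1.88,\quad\beta(y+m_2)<2.64,\quad\varepsilon<0.15,\quad\delta<0.05.$$

For $0\le z\le2.64$, the alternating series (3) gives

$$B(z)\ge1-\frac z2+\frac{z^2}{12}-\frac{z^3}{144}>0.133,$$

since the cubic is decreasing.

The first error in (13) is at most $1.88\times0.15\,e^{0.05}/8.5<0.035$. In the second error, $\frac59+5ae^{-a}<1$, and the exponent is at most

$$-\frac{5a}4+3.93+0.25\le-0.82.$$

So the second error is less than $e^{-0.82}/10<0.045$. Hence $e^{m_1}R/\beta>0.05$ throughout (20), and this interval is forbidden.

By Theorem 2(c) and (18), $\tau$ decreases from $\infty$ to $0$ as the thickness grows. It must therefore pass over the interval (20) at a single value $\xi_c$, with $0<\xi_c\le z_1\sqrt{ea}$. Theorem 2(a) at $t=y_-$ gives the stated bounds on $\xi_c$.

At $\xi=\xi_c$, continuity from smaller thicknesses gives $R\ge0$ on $[0,y_+]$. Continuity from larger thicknesses gives a zero in $[0,y_-]$. Since $R(0)>0$ and $R(y_-)>0$, the first zero is an interior minimum. ∎

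The jump is thus an annihilation of beats. Just above $\xi_c$, the amplitude has a positive even number of zeros before $y_-$, counted with multiplicity. Below $\xi_c$ it has none.

Consider $a=4$, where $y_-=y_+=10$. By (11), the local maximum of $yf$ lies in $0.71<y<0.72$. Its value is between $0.71e^{-4g(0.71)}>0.375$ and $0.72e^{-4g(0.71)}<0.381$. At $y=10$ we have $yf<0.19$. Therefore

$$0.375<\alpha W(10/\alpha)<0.381,\qquad 7.1<\xi_c/\alpha<9.8.\tag{21}$$

For $^{57}$Fe, $a=4$ corresponds to $\langle x^2\rangle\approx0.075$ Å$^2$. If $1/\alpha$ equals the nuclear lifetime, the jump occurs between $\mu_nZ=28$ and $\mu_nZ=40$.

Finally we vary $\alpha$ at fixed thickness and fixed diffusion constant.

**Theorem 4 (dependence on $\alpha$).** *Fix $\xi>0$ and $D>0$, and put $q=k^2D/\xi$.*

*(a) Let $y_*\approx1.793$ be the positive root of $e^y=1+y+y^2$. If $\alpha_0<\alpha_1$ and $\alpha_1\tau(\alpha_0)\le y_*$, then $\tau(\alpha_0)<\tau(\alpha_1)$. In particular, $\tau$ is strictly increasing on the range $\alpha/\xi\le\min\{0.29,\ 1/(37q)\}$.*

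*(b) $\tau(\alpha)>z_1/\xi$ for all $\alpha$, and $\tau\to z_1/\xi$ both as $\alpha\to0$ and as $\alpha\to\infty$. Hence $\tau$ is not monotonic in $\alpha$.*

*(c) If $q\ge4/7$, then $\tau$ is discontinuous somewhere in $0<\alpha\le k^2D/4$.*

*(d) As $q\to\infty$, the largest delay satisfies*

$$\exp\big[(e^3-o(1))\,q^2\big]\le\xi\,\sup_\alpha\tau(\alpha)\le\exp\big[(ez_1^2+o(1))\,q^2\big],\tag{22}$$

*where $e^3\approx20.1$ and $ez_1^2\approx36.6$.*

*Proof.* (a) By (10), $\ln f=-k^2Dt\,g(y)/y$ with $y=\alpha t$. The derivative of $g(y)/y$ has the sign of $(1+y+y^2)e^{-y}-1$, which is positive on $(0,y_*)$. So raising $\alpha_0$ to $\alpha_1$ strictly lowers $b$ on $(0,\tau(\alpha_0)]$, and Theorem 1 applies.

In the stated range of $\alpha$, the hypothesis of (19) holds because $ez_1^2<37$. Hence $\alpha_1\tau(\alpha_0)\le0.29\,z_1\sqrt e<y_*$.

(b) The strict inequality and the limit $\alpha\to\infty$ follow from (18). For any fixed $t>z_1/\xi$ and all small $\alpha$, equation (10) gives

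$$\xi tf(t)\ge\xi t\,e^{-k^2D\alpha t^2/2}>z_1.$$

Then $\tau\le t$ by Theorem 2(a), which gives the limit $\alpha\to0$.

(c) On this range $a\ge4$, so $\alpha\tau-5a/2$ never vanishes, by Theorem 3(b). By part (b), it is negative for small $\alpha$. At $\alpha=k^2D/4$ we have $\eta=4/q\le7$, and (21) gives

$$\xi W(10/\alpha)<7\times0.381<e.$$

So $\alpha\tau>10=5a/2$ there. A function that changes sign on an interval without vanishing is discontinuous.

(d) Note that $\eta=a/q$. If $a\ge ez_1^2q^2$, then $\xi\tau\le z_1\sqrt e$ by (19). Otherwise $\xi\tau\le z_1\exp(ez_1^2q^2)$ by (18). This proves the upper bound.

For the lower bound, fix $0<c<e^3$ and choose $\alpha$ so that $a=cq^2$. By (11), the local maximum of $yf$ lies at $y\sim a^{-1/2}$, and its value is asymptotic to $(ea)^{-1/2}$. At $y_+$ the value of $yf$ is asymptotic to $20e^{-4}a^{-1/2}$, which is smaller. Hence

$$\xi W(y_+/\alpha)\to\sqrt{c/e}<e.$$

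For large $q$, Theorem 2(a) therefore gives $\xi\tau>\eta y_+=20\sqrt c\,e^{cq^2-4}$. Now let $c\uparrow e^3$. ∎

Part (a) proves the trend reported in [9] for small $\alpha$. Part (b) shows that this trend cannot continue for all $\alpha$, whatever the thickness and the diffusion constant.

**Comparison with diffusion results:**

For free diffusion, $F$ is exponential and $f\equiv1$. The first beat stays at $z_1/\xi$, in agreement with [4]. Theorem 2(b) supplies a converse. Among log-convex relaxation functions, any departure from an exponential before that time delays the beat.

For bounded diffusion and for jumps within a cage, the universal resonance function is a sum of Lorentzians [5]. If the motion is a stationary Markov process with detailed balance, its generator is self-adjoint. The spectral theorem then gives $F(t)=\int_0^\infty e^{-\lambda t}d\nu(\lambda)$ with a probability measure $\nu$. By the Cauchy–Schwarz inequality, $\ln F$ is convex.

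Theorem 2 therefore holds for all these motions, whatever the potential or the jump rates. If the elastic fraction $F(\infty)$ is positive, then $f\ge F\ge F(\infty)$, and so

$$\frac{z_1}\xi\le\tau\le\frac{z_1}{\xi F(\infty)}.\tag{23}$$

Without an elastic fraction, the beats may disappear altogether. Take the stretched exponential $F=\exp[-(t/t_K)^\gamma]$ with $0<\gamma<1$, as in [8]. Then

$$f=\exp[-(1-\gamma)(t/t_K)^\gamma],\qquad W(\infty)=t_K\,[e\gamma(1-\gamma)]^{-1/\gamma}.$$

By Theorem 2 there is a threshold $\xi_*$, with

$$e\le\xi_*\,t_K\,[e\gamma(1-\gamma)]^{-1/\gamma}\le z_1.\tag{24}$$

Thinner targets have no zero of the forward amplitude at any time, and thicker targets have at least one. For $\gamma=\frac12$ this gives $1.25<\xi_*t_K<1.70$.

Inertia shifts the beat in the opposite direction. Consider stationary Gaussian motion whose velocity along $k$ has a continuous autocorrelation $C_v$. Then

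$$\ln F(t)=-k^2\int_0^t(t-u)C_v(u)\,du,\qquad\ln f(t)=k^2\int_0^tuC_v(u)\,du.\tag{25}$$

If $C_v>0$ on $[0,z_1/\xi]$, then $\tau<z_1/\xi$. Otherwise Theorem 1, with $K_0=K$, $K_1\equiv\xi$ and $T=z_1/\xi$, would place the first Bessel zero after $z_1/\xi$.

**Conclusion:**

The first dynamical beat is governed by the running thickness (4). For all log-convex relaxation functions it obeys the law (16), whose constants are optimal. For harmonically bound Brownian nuclei it moves smoothly with thickness when $k^2\langle x^2\rangle\le e^2/4\approx1.85$, and it jumps when $k^2\langle x^2\rangle\ge4$. We have not determined the behaviour between these two values, or the exact constant in (22). The results concern real positive kernels and do not cover asymmetric lines.
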